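# A short proof of local well-posedness for the periodic KdV equation with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of T. Oh's theorem that the periodic KdV equation with additive space-time white noise is locally well-posed in $\widehat b^s_{p,\infty}$. The known proof imports Bourgain's case-by-case analysis of the second iteration. We replace that analysis by one pointwise inequality for a kernel. The noise enters only through the norm of the linear solution in a weighted space, and the solution is the sum of a convergent power series.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$du+(\partial_x^3u+u\partial_xu)\,dt=\phi\,dW,\qquad u(0)=u_0. \tag{1}$$
Here
$$W=\frac{\beta_0}{\sqrt{2\pi}}+\frac1{2\sqrt\pi}\sum_{n\ne0}\beta_ne^{inx},\qquad \beta_{-n}=\overline{\beta_n},$$
is a cylindrical Wiener process for a filtration $(\mathcal F_t)$ satisfying the usual conditions. The operator $\phi$ is a Fourier multiplier with predictable symbols $\phi_n(t)$ such that
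$$\phi_0=0,\qquad \phi_{-n}=\overline{\phi_n},\qquad |\phi_n|\le1 .$$
Oh [O] takes $\phi_n(t)=\exp\big(in(2\pi)^{-1/2}\int_0^t\beta_0\big)$ for $n\neq0$. The case $\phi=\mathrm{Id}$ follows by a change of variables (Section 6).

With $S(t)=e^{-t\partial_x^3}$, the mild form of (1) is
$$u=f-\frac12\int_0^tS(t-t')\,\partial_x(u^2)\,dt', \tag{2}$$
where
$$f=S(t)u_0+\Phi,\qquad \Phi(t)=\int_0^tS(t-t')\phi\,dW .$$
Let $P_N$ be the projection to frequencies $|n|\le N$. Put $\langle x\rangle=1+|x|$ and
$$\|v\|_{\widehat b^s_{p,\infty}}=\sup_j\|\langle n\rangle^s\hat v(n)\|_{\ell^p(|n|\sim2^j)} .$$
Throughout,
$$2<p\le\frac{21}{10},\qquad \frac{p-2}{4p}<\delta<\frac{p-2}{2p},\qquad s=-\frac12+\delta. \tag{3}$$
Thus $sp<-1$ and $\delta<1/42$. This contains the range "$p=2+$" of [O], whose proof requires $\frac12-201\delta>\frac13$.

**Theorem.** *Let $u_0$ be real, of mean zero, $\mathcal F_0$-measurable, and almost surely in $\widehat b^s_{p,\infty}$. There are a stopping time $T>0$ and a real adapted process $u$ such that the following hold almost surely.*

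1. *The process $u$ is a solution of (2) on $[0,T]$, in the sense of Section 2. It is the only solution on any interval $[0,T']$ with $T'\le T$.*
2. *We have $u-f\in C([0,T];H^s)$. Both $u-S(t)u_0$ and $S(-t)u(t)$ belong to $C([0,T];\widehat b^s_{p,\infty})$. Hence $u\in C([0,T];\widehat b^s_{p,\infty})$ whenever $S(t)u_0$ belongs to that space, in particular for every $u_0$ in the closure of the smooth functions.*
3. *For mean-zero data $u_0'$ near $u_0$, the solution $u'$ exists on the same interval, and*
$$\sup_{t\le T}\|u(t)-u'(t)\|_{\widehat b^s_{p,\infty}}\lesssim\|u_0-u_0'\|_{\widehat b^s_{p,\infty}}.$$
*The solutions $u^N$ with data $P_Nu_0$ and noise $P_N\phi\,dW$ also exist there, and $u^N-P_Nf\to u-f$ in $C([0,T];H^s)$.*

This is Theorem 1 of [O], with Lipschitz in place of Hölder dependence on the data. Two points in the original wording, "a unique process $u\in C([0,T];\widehat b^s_{p,\infty})$", have to be made precise.

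*Continuity.* The group $S(t)$ is not strongly continuous on all of $\widehat b^s_{p,\infty}$. To see this, take $\hat u_0(\pm2^j)=2^{-js}$, all other coefficients zero, and $t_j=\pi8^{-j}$. By part 2, the solution with these data is not norm continuous either. So one must either take the closure of the smooth functions as the space, or assert continuity modulo the linear flow. Part 2 proves both versions.

*Uniqueness.* The square $u^2$ is not defined for a general $u\in C_t\widehat b^s_{p,\infty}$, so uniqueness refers to a class of solutions. The uniqueness proof in [O] needs two norms to be finite: a Bourgain norm of $u$, and a norm of one piece of the Duhamel term, which is absorbed into the left side of an inequality. Our class is defined by two conditions of the same kind. The appendix checks that Oh's conditions imply ours.

### Previous work

De Bouard, Debussche and Tsutsumi [DDT] solved (1) when $\phi$ is Hilbert–Schmidt from $L^2$ to $H^\sigma$ with $\sigma>-1/2$. Gubinelli's rough path method [G] works in $\mathcal FL^{\sigma,p}$ for $\sigma>\max(-1/p,-1/2)$. Both ranges exclude white noise. The $H^{-1}$ theory of [KT, KV] uses complete integrability and concerns the unforced equation.

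Oh's proof is the only one I know for white noise. Oh, Quastel and Sosoe [OQS] rely on its nonlinear analysis to construct global solutions with white noise data. The recent preprint [GOSW], whose text I have not seen, concerns unconditional well-posedness of (1). That property fails for generalized solutions of KdV in negative Sobolev spaces [C1].

### What is new

The contribution is the proof, which differs from [O] in three ways.

* Oh quotes the trilinear estimates of Bourgain [B2], proved by a case analysis of five modulations, and estimates one remaining term differently. Here the whole trilinear estimate is proved, from the pointwise inequality (12).
* Oh analyses the interaction of the noise with the solution by a further case analysis, using stochastic integrals and a counting lemma. Here one weight $w$, dictated by Cauchy–Schwarz, handles the noise, the initial data and the sharp time cutoff together. The only stochastic estimate needed is a maximal inequality for scalar martingales.
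* Oh obtains the solution as a limit of the global solutions of [DDT], and then shows that the limit solves the equation. Here we sum a series whose terms are causal. No earlier well-posedness theorem is used.

Several ideas are borrowed. Splitting by the largest modulation and iterating once more are due to Bourgain [B2]. The cancellation in the resonant cubic term is well known; see [B2, BIT, ET]. The control of the surviving diagonal term by an $\ell^6$ norm is Oh's. Lemma 1 is a weak form of Bourgain's $L^4$ estimate [B1], proved by the method of [KPV]. Power series solutions at low regularity appear in Christ's work [C2].

Apart from elementary inequalities, we use three standard facts:

* the Burkholder–Davis–Gundy inequality;
* the embedding $H^b(\mathbb R)\subset L^6(\mathbb R)$ for $b\ge1/3$;
* multiplication by $\chi_\tau=\mathbf 1_{[0,\tau]}$ is bounded on $H^\beta(\mathbb R)$ for $|\beta|<1/2$, uniformly in $\tau$. By density, $\tau\mapsto\chi_\tau v$ is then continuous in $H^\beta$ for each $v\in H^\beta$.

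## 2. Notation and the notion of solution

Put
$$a=\tfrac12+\delta,\qquad b=\tfrac12-\delta,\qquad r=\tfrac{a-2}3=-\tfrac12+\tfrac\delta3 ,$$
so that $s=-b=a-1$. Implicit constants depend only on $p$ and $\delta$.

**All spatial frequencies are nonzero.** In particular we discard the zero mode of every product, since $\partial_x$ annihilates it.

For sequences, set
$$\|c\|_E=\||n|^{-a}c_n\|_{\ell^2}+\||n|^rc_n\|_{\ell^6}.$$
Bounded sequences belong to $E$. Identifying a distribution with its Fourier coefficients, we have
$$H^s\subset\widehat b^s_{p,\infty}\subset E .$$
The second inclusion follows from Hölder's inequality on dyadic blocks, because $2\delta>\frac12-\frac1p$, $r<s$ and $p<6$.

Write functions on $\mathbb T\times\mathbb R$ as
$$u=\sum_nu_n(t)e^{i(nx+n^3t)},\qquad u_n(t)=\int\hat u(n,\lambda)e^{i\lambda t}\,d\lambda .$$
We call the $u_n$ the *modes* of $u$. Define the spaces $X^{\sigma,\beta}$ and $X$ by the norms
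$$\|u\|_{\sigma,\beta}=\||n|^\sigma\langle\lambda\rangle^\beta\hat u\|_{\ell^2_nL^2_\lambda},\qquad \|u\|_X=\big\|\,\|\langle\lambda\rangle^b\hat u(n,\lambda)\|_{L^2_\lambda}\big\|_E .$$
Then $X^{s,b}\subset X\subset X^{-a,b}$. The spaces $X^{a,-b}$ and $X^{-a,b}$ are dual under
$$(F,g)=\sum_n\int\hat F(n,\lambda)\hat g(-n,-\lambda)\,d\lambda .$$

Products are given by $\widehat{uv}(n,\lambda)=\int_*\hat u(n_1,\lambda_1)\hat v(n_2,\lambda_2)$. Here $\int_*$ denotes summation in $n_1$ and integration in $\lambda_1$, subject to
$$n=n_1+n_2,\qquad\lambda=\lambda_1+\lambda_2-3nn_1n_2 .$$
These constraints imply
$$\max(|\lambda|,|\lambda_1|,|\lambda_2|)\ge|nn_1n_2|. \tag{4}$$
Let $B_0(u,v)$ be the part of the product where $|\lambda|$ is the largest of the three, and $B_1(u,v)$ the part where $|\lambda_1|$ is. Ties have measure zero, so
$$uv=B_0(u,v)+B_1(u,v)+B_1(v,u).$$

**Definition.** A function $u\in X$ is *admissible* if $B_1(P_Nu,P_Nu)$ converges, mode by mode in $\mathcal D'(\mathbb R)$, to some $h\in X^{a,-b}$.

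A *solution* of (2) on $[0,T]$, where $T\le1$, is a function $u$ with the following two properties.

* For every $\tau\le T$, the function $\chi_\tau u$ is admissible.
* Each $u_n-f_n$ is continuous, vanishes at $0$, and has derivative $-\frac{in}2\lim_N((P_Nu)^2)_n$ in $\mathcal D'(0,T)$.

The second property is (2), with $u^2$ read as $\lim(P_Nu)^2$. By Lemma 2 below, this limit exists for every admissible $u$, and
$$u^2=B_0(u,u)+2h .$$

## 3. Bilinear and linear estimates

**Lemma 1.** *For $3/8<\beta<1/2$,*
$$\sup_{n,\lambda}\int_*\langle\lambda_1\rangle^{-2\beta}\langle\lambda_2\rangle^{-2\beta}<\infty,\qquad\text{and}\qquad\|uv\|_{0,0}\lesssim_\beta\|u\|_{0,\beta}\|v\|_{0,\beta}.$$

*Proof.* Integration in $\lambda_1$ bounds the first expression by a constant times
$$\sum_{n_1}\langle\lambda+3nn_1(n-n_1)\rangle^{1-4\beta}.$$
Since $n\ne0$, the polynomial in $n_1$ is quadratic. Its modulus is at least $\min_\pm|n_1-\operatorname{Re}\zeta_\pm|^2$, where $\zeta_\pm$ are its complex roots. As $2(4\beta-1)>1$, the sum is bounded uniformly. The second assertion follows by Cauchy–Schwarz in $\int_*$. ∎

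Define the weight
$$w(n,\lambda)=\int_*\mathbf 1_{\{|\lambda|>|\lambda_1|,|\lambda_2|\}}\frac{|n_1n_2|^{2a}}{\langle\lambda_1\rangle^{2b}\langle\lambda_2\rangle^{2b}}=w(-n,-\lambda).$$
It satisfies
$$w(n,\lambda)\lesssim|\lambda/n|^{2a},\qquad\int\frac{w(n,\lambda)}{\langle\lambda\rangle^2}\,d\lambda\lesssim|n|^{-2a}. \tag{5}$$
The first bound follows from (4) and Lemma 1. For the second, on the domain of integration we have
$$\langle\lambda\rangle^2\ge|nn_1n_2|^{9/5}\langle\lambda_1\rangle^{1/10}\langle\lambda_2\rangle^{1/10}.$$
Since $2b+\frac1{10}>1$ and $2a-\frac95<-\frac34$, the integral is at most a constant times
$$|n|^{-9/5}\sum_{n_1}|n_1n_2|^{-3/4}\le|n|^{-9/5}\sum_k|k|^{-3/2}\lesssim|n|^{-2a}.$$

Define Banach spaces $Z\subset X$ and $Y$ by
$$\|z\|_Z=\|z\|_X+\|w^{1/2}\hat z\|_{\ell^2L^2},\qquad \|G\|_Y=\|G\|_{a,-a}+\||n|^a\langle\lambda\rangle^{-1}\hat G\|_{\ell^2_nL^1_\lambda}.$$
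By Cauchy–Schwarz, $X^{a,-b}\subset Y$. The two bounds in (5), together with $b<1/2$, give
$$\|z\|_Z\lesssim\|z\|_{s,a}, \tag{6}$$
$$\|z\|_Z\lesssim\|c\|_E\quad\text{whenever}\quad|\hat z(n,\lambda)|\le c_n/\langle\lambda\rangle. \tag{7}$$
The projections $P_N$ converge strongly to the identity on $X$ and on $Z$.

**Lemma 2.** *We have*
$$\|B_0(u,v)\|_Y\lesssim\|u\|_{-a,b}\|v\|_{-a,b},\qquad\|B_1(z,v)\|_{a,-b}\le\|z\|_Z\|v\|_{-a,b}.$$

*Proof.* Cauchy–Schwarz in $\int_*$ gives
$$|\widehat{B_0(u,v)}|\le w^{1/2}\rho,\qquad\text{with}\quad\|\rho\|_{\ell^2L^2}\le\|u\|_{-a,b}\|v\|_{-a,b}.$$
The two bounds in (5) now control the two parts of the $Y$ norm. The second estimate follows from the same pointwise bound by duality, since $(B_1(z,v),g)=(z,B_0(v,g))$. ∎

Next we treat the Duhamel operator. Fix $0<\tau\le1$. For $G\in Y$ supported in $0\le t\le\tau$, define $JG=J_\tau G$ by
$$(JG)_n=\chi_\tau V_n,\qquad V_n(t)=-\frac{in}2\int_0^tG_n:=-\frac n2\int\hat G(n,\lambda)\frac{e^{i\lambda t}-1}\lambda\,d\lambda .$$
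Its main part is the multiplier $D$ defined by
$$\widehat{DG}(n,\lambda)=-\frac n{2\lambda}\mathbf 1_{|\lambda|\ge1}\,\hat G(n,\lambda).$$
From this definition and (6),
$$\|DG\|_X\lesssim\|DG\|_{s,b}\lesssim\|G\|_Y,\qquad\|Dh\|_Z\lesssim\|Dh\|_{s,a}\lesssim\|h\|_{a,-b}. \tag{8}$$

**Lemma 3.** *For $G\in Y$ supported in $[0,\tau]$, uniformly in $\tau\le1$,*
$$\|JG\|_{C([0,\tau];H^s)}+\|(J-D)G\|_Z+\|JG\|_X\lesssim\|G\|_Y .$$

*Proof.* Put $c_n=|n|\int\langle\lambda\rangle^{-1}|\hat G(n,\lambda)|\,d\lambda$, so that $\||n|^sc_n\|_{\ell^2}\le\|G\|_Y$. Each $V_n$ is continuous, and $|V_n|\lesssim c_n$ on $[0,1]$. This bounds the first term, and dominated convergence gives continuity in $H^s$.

By the support assumption, $V_n$ vanishes for $t\le0$ and is constant for $t\ge\tau$. So the derivative of $\chi_\tau V_n$ is $-\frac{in}2G_n$ minus a point mass of size $V_n(\tau)$ at $\tau$. That is,
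$$i\lambda\,\widehat{JG}(n,\lambda)=-\frac{in}2\hat G(n,\lambda)-\frac1{2\pi}e^{-i\lambda\tau}V_n(\tau).$$
Use this identity for $|\lambda|\ge1$, and the bound $|\widehat{JG}|\lesssim c_n$ for $|\lambda|<1$. We get $|\widehat{(J-D)G}|\lesssim c_n/\langle\lambda\rangle$. Now apply (7) and (8). ∎

## 4. The cubic estimate

By Lemma 3 and (8), a solution will have the form $u=z+DB_0(u,u)$ with $z\in Z$. Lemma 2 handles $B_1(z,u)$. The next lemma handles the rest of $B_1(u,u)$.

**Lemma 4.** *There is a bounded trilinear map $\mathcal C:X^3\to X^{a,-b}$ such that, for every $u\in X$,*
$$B_1\big(P_NDB_0(u,u),P_Nu\big)\longrightarrow\mathcal C(u,u,u), \tag{9}$$
*each mode converging in $H^{-b}(\mathbb R)$.*

*Proof.* **The kernel.** Denote the three inputs by $(n_j,\lambda_j)$, $j=1,2,3$, the output of $B_0$ by $(m,\mu)$, and the final output by $(n_0,\lambda_0)$. Then $m=n_1+n_2\ne0$, $n_0=m+n_3$, and
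$$\mu=\lambda_1+\lambda_2-3mn_1n_2,\qquad\lambda_0=\mu+\lambda_3-3mn_0n_3 .$$
Consequently,
$$\lambda_1+\lambda_2+\lambda_3-\lambda_0=3(n_1+n_2)(n_1+n_3)(n_2+n_3). \tag{10}$$
With $j$ ranging over $0,1,2,3$, put
$$\Lambda=\max_j|\lambda_j|,\qquad M=\max_j|n_j|,\qquad\Pi=|n_0n_1n_2n_3| .$$
The left side of (9) is the trilinear operator with kernel
$$K=-\frac m{2\mu}\,\mathbf 1_{|\mu|>\Lambda},$$
restricted to $|m|,|n_3|\le N$. We compare it with the resonant kernel
$$K_0=\frac1{6n_1n_2}\,\mathbf 1_{(n_1+n_3)(n_2+n_3)=0}.$$

Where $K\ne0$, (4) gives both $|\mu|\ge|mn_1n_2|$ and $|\mu|\ge|mn_0n_3|$. Where $K_0\ne0$, we have $|n_1n_2|=|n_0n_3|=\Pi^{1/2}\ge M$. Thus
$$|K|+|K_0|\le\Pi^{-1/2}. \tag{11}$$
We claim that
$$\boxed{\;|K-K_0|\le2\,\Pi^{-1/2}\min(1,\Lambda/M).\;} \tag{12}$$

By (11), we may assume $\Lambda<M/2$. Then (10) has modulus less than $2M$. Each $2n_j$ is a signed sum of the three integer factors in (10), so one factor has modulus at least $2M/3$. Hence another factor vanishes. It is not $m$, so $K_0\ne0$. It follows that $|\mu|\ge3M-2\Lambda>2M>\Lambda$, and therefore
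$$|K-K_0|=\Big|\frac{3mn_1n_2+\mu}{6n_1n_2\,\mu}\Big|=\frac{|\lambda_1+\lambda_2|}{6\,\Pi^{1/2}|\mu|}\le\Pi^{-1/2}\frac\Lambda M .$$
This proves (12).

**The part $K-K_0$.** Since $\Pi\le M^4$, we have $\min(1,\Lambda/M)\le(\Lambda/M)^{4\delta}\le\Lambda^{4\delta}\Pi^{-\delta}$. So (12) gives
$$|K-K_0|\le2\prod_{j=0}^3|n_j|^{-a}\langle\lambda_j\rangle^{4\delta}.$$
Pair the operator with this kernel against $g\in X^{-a,b}$. Define $U_0$ by $\hat U_0=|n|^{-a}\langle\lambda\rangle^{4\delta}|\hat g|$, and define $U_1,U_2,U_3$ in the same way from the three inputs. The pairing converges absolutely and is at most
$$2\,(U_1U_2,U_3U_0)\le2\|U_1U_2\|_{0,0}\|U_3U_0\|_{0,0}\lesssim\prod_{j=0}^3\|U_j\|_{0,b-4\delta}.$$
Here Lemma 1 applies because $m\neq 0$ and $b-4\delta>3/8$. The last product is the product of the $X^{-a,b}$ norms of $g$ and of the inputs.

Thus $K-K_0$ defines a bounded trilinear map $\mathcal C':(X^{-a,b})^3\to X^{a,-b}$. By dominated convergence, its truncations to $|m|,|n_3|\le N$ converge to it strongly.

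**The part $K_0$.** This kernel does not depend on the $\lambda_j$, and (10) vanishes on its support. So it acts by multiplying modes pointwise in $t$.

For the output frequency $n$, the contributing triples are $(k,n,-k)$ and $(n,k,-k)$ with $k\ne0,-n$. The two families share only $(n,n,-n)$. For $N\ge2|n|$, the $n$th mode is therefore
$$\frac{u_n}{3n}\sum_{\substack{k\ne0,-n\\|k|,\,|k+n|\le N}}\frac{u_ku_{-k}}k\;-\;\frac{u_n^2u_{-n}}{6n^2}.$$
The summand is odd in $k$. All terms cancel except $k=n$ and at most $|n|$ terms with $N-|n|<|k|\le N$.

Since $\|u_k\|_{L^6}\lesssim|k|^{-r}\|u\|_X$, those boundary terms contribute $O(N^{-1-2r})=O(N^{-2\delta/3})$ in $L^2(\mathbb R)$, for fixed $n$ and $u$. So the mode converges in $L^2$ to $u_n^2u_{-n}/(6n^2)$.

Define $\mathcal C''(u,v,y)_n=u_nv_ny_{-n}/(6n^2)$. As $a-2=3r$, Hölder's inequality in $t$ and in $n$ gives
$$\|\mathcal C''(u,v,y)\|_{a,0}\lesssim\big\||n|^{3r}\|u_n\|_{L^6}\|v_n\|_{L^6}\|y_{-n}\|_{L^6}\big\|_{\ell^2}\lesssim\|u\|_X\|v\|_X\|y\|_X .$$
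Take $\mathcal C=\mathcal C'+\mathcal C''$. ∎

Lemmas 2 and 4 have the following consequence. *If $u\in X$ and $z=u-DB_0(u,u)$ belongs to $Z$, then $u$ is admissible, with*
$$h=B_1(z,u)+\mathcal C(u,u,u). \tag{13}$$

## 5. The deterministic equation

For $f\in Z$ supported in $[0,\tau]$, we seek an admissible $u$, supported in $[0,\tau]$, such that
$$u=f+J_\tau(u^2). \tag{14}$$
A function $u$ is a solution of (2) on $[0,T]$ exactly when, for every $\tau\le T$, the function $\chi_\tau u$ solves this problem with datum $\chi_\tau f$.

**Proposition 5.** *There is $\varepsilon>0$, independent of $\tau\le1$, with the following properties. Let $f,f'$ be supported in $[0,\tau]$, with $\|f\|_Z,\|f'\|_Z\le\varepsilon$.*

*(a) Equation (14) has a solution $u=\Psi_\tau(f)$ with $\|u\|_X\le2\varepsilon$. It is real if $f$ is real.*

*(b) If $\tau'<\tau$ and $\|\chi_{\tau'}f\|_Z\le\varepsilon$, then $\Psi_{\tau'}(\chi_{\tau'}f)=\chi_{\tau'}\Psi_\tau(f)$.*

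*(c) Any solutions $u,u'$ of (14) with data $f,f'$ and with $\|u\|_X,\|u'\|_X\le3\varepsilon$ satisfy*
$$\|u-u'\|_X+\|(u-f)-(u'-f')\|_{C([0,\tau];H^s)}\lesssim\|f-f'\|_Z .$$

*Proof.* (a) We expand in powers of $f$. Put $u^{(1)}=z^{(1)}=f$. For $k\ge2$, put
$$
\begin{aligned}
h^{(k)}&=\sum_{i+j=k}B_1(z^{(i)},u^{(j)})+\sum_{i+j+l=k}\mathcal C(u^{(i)},u^{(j)},u^{(l)}),\\
G^{(k)}&=\sum_{i+j=k}B_0(u^{(i)},u^{(j)})+2h^{(k)},\\
u^{(k)}&=JG^{(k)},\\
z^{(k)}&=u^{(k)}-\sum_{i+j=k}DB_0(u^{(i)},u^{(j)})=(J-D)G^{(k)}+2Dh^{(k)}.
\end{aligned}
$$
To apply $J$, we need $G^{(k)}$ to be supported in $[0,\tau]$. This follows inductively from the mode-by-mode identity
$$G^{(k)}=\lim_N\sum_{i+j=k}P_Nu^{(i)}\,P_Nu^{(j)}. \tag{15}$$

To check (15), split the sum of products as $\sum B_0+2\sum B_1$. In the first argument of $B_1$, substitute $u^{(i)}=z^{(i)}+\sum DB_0$. The bilinear terms converge by Lemma 2. For the cubic terms, apply (9) to $\sum_{j<k}\theta^ju^{(j)}$ with $\theta\in\mathbb R$, and take the coefficient of $\theta^k$. This is legitimate because pointwise convergence of polynomials of bounded degree implies convergence of their coefficients.

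Let $x_k=\max(\|u^{(k)}\|_X,\|z^{(k)}\|_Z)$. Then $x_1\le\varepsilon$, and Lemmas 2–4 and (8) give
$$x_k+\|h^{(k)}\|_{a,-b}+\|G^{(k)}\|_Y\le C\sum_{i+j=k}x_ix_j+C\sum_{i+j+l=k}x_ix_jx_l .$$
The partial sums $\Sigma_k=x_1+\dots+x_k$ therefore satisfy
$$\Sigma_k\le\varepsilon+C\Sigma_{k-1}^2+C\Sigma_{k-1}^3 .$$
For small $\varepsilon$, induction gives $\Sigma_k\le2\varepsilon$. So all four series converge absolutely, and their sums satisfy
$$u=f+JG,\qquad G=B_0(u,u)+2h,\qquad z=u-DB_0(u,u),\qquad h=B_1(z,u)+\mathcal C(u,u,u).$$
By (13), $u$ is admissible and $u^2=G$. If $f$ is real, then every $u^{(k)}$ is real by (15).

(b) By (15) and induction, the terms of the series for $\chi_{\tau'}f$ are $\chi_{\tau'}u^{(k)}$.

(c) Write $G=u^2=B_0(u,u)+2h$, where $h\in X^{a,-b}$ by admissibility. By Lemma 3 and (8),
$$z:=u-DB_0(u,u)=f+(J-D)G+2Dh$$
belongs to $Z$. Hence $h$ is given by (13). It follows that
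$$\|z\|_Z\le\varepsilon+C\varepsilon^2+C\varepsilon\|z\|_Z,$$
so $\|z\|_Z\le2\varepsilon$ for small $\varepsilon$. The same holds for $u'$.

Let $d=\|u-u'\|_X+\|z-z'\|_Z$. By multilinearity,
$$\|h-h'\|_{a,-b}+\|G-G'\|_Y\lesssim\varepsilon d .$$
The equations for $u$ and $z$ then give $d\le2\|f-f'\|_Z+C\varepsilon d$, so $d\lesssim\|f-f'\|_Z$. Finally, Lemma 3 bounds $J(G-G')$ in $C([0,\tau];H^s)$. ∎

## 6. The noise, and proof of the theorem

Now let $f=S(t)u_0+\Phi$.

**Lemma 6.** *Almost surely, $\tau\mapsto\chi_\tau f$ is continuous from $[0,1]$ to $Z$ and vanishes at $\tau=0$. Moreover, almost surely $\Phi\in C([0,1];\mathcal FL^{s,p})$, where $\|v\|_{\mathcal FL^{s,p}}=\|\langle n\rangle^s\hat v\|_{\ell^p}$.*

*Proof.* The modes
$$\Phi_n(t)=\frac1{2\sqrt\pi}\int_0^te^{-in^3t'}\phi_n\,d\beta_n$$
are continuous martingales. So are the processes $\int_0^te^{-i\lambda t'}d\Phi_n$. Their quadratic variations on $[0,1]$ are bounded by an absolute constant. By the Burkholder–Davis–Gundy inequality, their suprema over $[0,1]$ are bounded in $L^6(\Omega)$, uniformly in $n$ and $\lambda$.

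Let $A(n,\lambda)=\sup_{\tau\le1}|\widehat{\chi_\tau\Phi}(n,\lambda)|$. We have $A\le\sup_{t\le1}|\Phi_n|$, and also
$$i\lambda\int_0^\tau e^{-i\lambda t}\Phi_n\,dt=\int_0^\tau e^{-i\lambda t}\,d\Phi_n-e^{-i\lambda\tau}\Phi_n(\tau).$$
Hence $\|A(n,\lambda)\|_{L^6(\Omega)}\lesssim\langle\lambda\rangle^{-1}$.

The $Z$ norm is a sum of weighted mixed Lebesgue norms of $\hat z$, with exponents $2$ and $6$. By Minkowski's inequality and (7) with $c_n=1$, these norms of $A$ have finite sixth moments. So they are almost surely finite.

For the linear part,
$$|\widehat{\chi_\tau S(\cdot)u_0}(n,\lambda)|\lesssim|\hat u_0(n)|/\langle\lambda\rangle, \tag{16}$$
and (7) applies again. Each $\widehat{\chi_\tau f}(n,\lambda)$ is continuous in $\tau$ and vanishes at $\tau=0$. Dominated convergence proves the first assertion.

Since $sp<-1$, we have $\mathbb E\sum_n|n|^{sp}\sup_{t\le1}|\Phi_n|^p<\infty$. Dominated convergence proves the second assertion. ∎

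**Proof of the theorem.** *Existence.* By Lemma 6, the adapted process $\|\chi_\tau f\|_Z$ is continuous and starts at $0$. So
$$T=1\wedge\inf\{\tau\in[0,1]:\|\chi_\tau f\|_Z\ge\varepsilon/2\}$$
is an almost surely positive stopping time. Put $u=\Psi_T(\chi_Tf)$. By Proposition 5(b), $\chi_\tau u=\Psi_\tau(\chi_\tau f)$ for every $\tau\le T$. Hence $u$ is a real solution on $[0,T]$.

*Adaptedness.* On the event $\{t\le T\}$, Proposition 5(b) and (c) show that $u(t)-f(t)\in H^s$ is a fixed Lipschitz function of $\chi_tf$. The latter is an $\mathcal F_t$-measurable element of the separable space $Z$.

*Uniqueness.* Let $u'$ be a solution on $[0,T']$ with $T'\le T$. The function $\tau\mapsto\|\chi_\tau u'\|_X$ is continuous, by dominated convergence in $n$, and vanishes at $0$. Whenever it is at most $3\varepsilon$, Proposition 5(c) gives $\chi_\tau u'=\chi_\tau u$, so it is in fact at most $2\varepsilon$. It therefore never reaches $3\varepsilon$, and $u'=u$ on $[0,T']$.

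*Part 2.* Lemma 3 gives $u-f\in C([0,T];H^s)$. With Lemma 6, it follows that $u-S(t)u_0\in C([0,T];\mathcal FL^{s,p})$. The group $S(t)$ is strongly continuous and isometric on $\mathcal FL^{s,p}$, and this space embeds in $\widehat b^s_{p,\infty}$. This gives the remaining assertions.

*Part 3.* By (16) and (7),
$$\|\chi_\tau S(\cdot)(u_0-u_0')\|_Z\lesssim\|u_0-u_0'\|_{\widehat b^s_{p,\infty}}$$
uniformly in $\tau$. Also $\|\chi_\tau P_Nf\|_Z\le\|\chi_\tau f\|_Z$, and $\chi_TP_Nf\to\chi_Tf$ in $Z$. Both claims now follow from Proposition 5. ∎

**The case $\phi=\mathrm{Id}$** (Theorem 2 of [O]). Let $u_0$ have mean $\alpha$, and put
$$m(t)=\alpha+\frac{\beta_0(t)}{\sqrt{2\pi}},\qquad c(t)=\int_0^tm .$$
As in [O], substitute $u(x,t)=m(t)+v(x-c(t),t)$, so that $u_n=e^{-inc}v_n$ for $n\ne0$. By the product rule, (1) for $u$ with $\phi=\mathrm{Id}$ becomes (1) for $v$ with $\phi_n=e^{inc(t)}$ and datum $u_0-\alpha$. The theorem applies to $v$.

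The substitution commutes with the limit defining the square. Indeed, by Lemmas 2 and 4, the modes of $(P_N\chi_Tv)^2$ converge in $H^{-a}$, and $e^{-inc}$ is $C^1$. Translations act strongly continuously on $\mathcal FL^{s,p}$, so continuity in time is preserved for data in the closure of the smooth functions.

**Classical solutions.** Every mild solution $u\in C([0,T];H^1)$ is a solution in our sense. The sequence $c_n=\|\partial_t(u_n-f_n)\|_{L^1(0,T)}$ is then in $\ell^2$. Integration by parts and (7) give $\chi_\tau(u-f)\in Z$, and every element of $Z$ is admissible by Lemma 2. So the approximations in part 3 agree with the usual smooth ones.

## Appendix. Comparison with the uniqueness class in [O]

This appendix is not used in the proof above. It shows that defining solutions through the sharp cutoffs $\chi_\tau$ loses nothing.

The two norms used in [O] are the restriction norms on $[0,T]$ of $u$ in $X^{s,b}_{p,2}$ and of
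$$\mathcal N_1(u,u)=\int_0^tS(t-t')\,\partial_xB_1(u,u)\,dt'$$
in $X^{s,a}$. The space $X^{s,b}_{p,2}$ is defined like $X$, with $\widehat b^s_{p,\infty}$ in place of $E$. So it embeds in $X$. In the next statement, $u$ may be any extension from $[0,T]$ to $\mathbb R$.

**Proposition 7.** *Let $u\in X$ and $T\le1$. Suppose that the modes of $\mathcal N_1(P_Nu,P_Nu)$ converge uniformly on $[0,T]$ to those of some $y\in X^{s,a}$. Then $\chi_\tau u$ is admissible for every $\tau\le T$.*

*Proof.* Write $\chi=\chi_\tau$. Extend the modes of $\mathcal N_1(P_Nu,P_Nu)$ from $[0,\tau]$ continuously by constants, and differentiate. This shows that the modes of $\chi B_1(P_Nu,P_Nu)$ converge in $\mathcal D'$ to $\chi y_n'/(in)$. These are the modes of an element of $X^{a,-b}$.

Let $\Gamma(u,v)=\chi B_0(u,v)-B_0(\chi u,v)$. For $v=P_Nu$, the identity $(\chi v)^2=\chi v^2$ gives
$$2B_1(\chi v,\chi v)=2\chi B_1(v,v)+\chi\Gamma(v,v)+\Gamma(v,\chi v).$$
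So it suffices to prove that $\Gamma:X^{-a,b}\times X^{-a,b}\to X^{a,-b}$ is bounded.

Let $\nu$ be the frequency of $\chi$. The output variables are $n_0=n_1+n_2$ and $\lambda_0=\lambda_1+\lambda_2+\nu-3n_0n_1n_2$. The kernel of $\Gamma$ is
$$\hat\chi(\nu)\big(\mathbf 1_{|\lambda_0-\nu|>|\lambda_1|,|\lambda_2|}-\mathbf 1_{|\lambda_0|>|\lambda_1+\nu|,|\lambda_2|}\big),\qquad|\hat\chi(\nu)|\lesssim\langle\nu\rangle^{-1}.$$
Put $L=\max(|\nu|,|\lambda_0|,|\lambda_1|,|\lambda_2|)$, so that $L\gtrsim|n_0n_1n_2|$. If $|\nu|<L/4$ and only one of the $|\lambda_j|$ is at least $L/4$, the two indicators agree.

In the remaining two cases, by duality, we must bound the trilinear form on $\ell^2L^2$ with kernel
$$Q=\langle\nu\rangle^{-1}\prod_{j=0}^2|n_j|^a\langle\lambda_j\rangle^{-b}.$$

*Suppose $|\nu|\ge L/4$.* Then $Q\lesssim\prod_j|n_j|^{a-3/4}\langle\lambda_j\rangle^{-b-1/12}$. Use $\lambda_0,\lambda_1,\lambda_2$ as integration variables and apply Cauchy–Schwarz in each. Since $|n|^{a-3/4}\in\ell^6$, what remains is a convolution form in three $\ell^{3/2}$ sequences. Young's inequality bounds it.

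*Suppose $|\lambda_i|,|\lambda_j|\ge L/4$ for some $i\ne j$.* Since $a+\delta=b+3\delta$,
$$\langle\nu\rangle^{-1}|n_0n_1n_2|^a\lesssim\langle\nu\rangle^{-1-\delta}\langle\lambda_i\rangle^b\langle\lambda_j\rangle^{3\delta}.$$
For fixed $\nu$, place the $i$th factor in $L^2$, and apply Lemma 1 with $\beta=b-3\delta$ to the other two. Then integrate in $\nu$. ∎
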